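\documentclass[reprint,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Nonclassical paths with unit probability in the double-slit experiment:\\ a sharp bound and the atom-cavity detectors that attain it}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An atom that follows a nonclassical path in the double-slit experiment can leave a record in which-way detectors at both slits. Earlier work with atoms and cavities predicted a probability of 1\% for two slit visits and 0.01\% for a full loop. Here we determine the largest possible probability, in a scattering model of single-mode slits that conserves flux and includes paths of all orders. For arbitrary static detectors, each additional recorded visit costs at least a factor $\eta$, the maximum efficiency of transfer between the slits. We give $\eta$ in closed form for narrow slits, and construct atom-cavity detectors that attain the bound for any number of visits. The factor depends on the kinetic energy of the atom between visits, which the cavity detunings control. With suitable detunings, a nonclassical path of any prescribed order is recorded with probability one, without postselection, for any incident wavelength and slit spacing. Quantum erasure then restores interference between these paths.
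\end{abstract}

\maketitle

\section{Introduction}

Double-slit interference is usually explained by adding two waves, one from each slit. Feynman's sum over histories~\cite{Feynman} also contains paths that visit one slit and then the other, as Yabuki observed~\cite{Yabuki}. Such \emph{nonclassical} paths make the Sorkin parameter~\cite{Sorkin} nonzero even when the Born rule holds~\cite{Raedt,Sawant,Sinha}. Their weight is normally small. They have been inferred from interference patterns, using plasmonic near fields~\cite{Magana} and microwaves~\cite{Rengaraj}.

More direct evidence would be a record left by one particle at both slits. Scully \emph{et al.}~\cite{Scully} proposed cavities as which-way detectors for atoms. Quach~\cite{Quach} analyzed how which-way detectors respond to nonclassical paths, and de Oliveira \emph{et al.}~\cite{Oliveira} used cavities to single out loops. The work closest to ours is that of de Almeida, Lewenstein and Quach~\cite{Almeida}. They showed that paths visiting each slit once can be marked with a probability of about 1\%, against 0.01\% for loops, and that the marks can be erased. A similar hierarchy was later found for the Sorkin parameter~\cite{Brito}. Recent simulations of a hydrodynamic analogue give a loop fraction of 0.8\%~\cite{Rozenman}.

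To our knowledge, 1\% remains the largest probability proposed for recorded nonclassical paths, and no general upper limit is known. The calculations in Refs.~\cite{Oliveira,Almeida} join free propagators through Gaussian apertures, keep a few classes of paths, and normalize at the end. They cannot decide how much conservation of probability allows. We therefore study the same event, an atom that has marked both cavities, as a stationary scattering problem.

We borrow tools from two fields. The maximum efficiency of a two-port, and its attainment by conjugate matching, are classical results of circuit theory~\cite{Roberts,Kurokawa}. Efficient resonant transfer through near fields is familiar from wireless power transmission~\cite{Kurs}. Quantized atomic motion through a cavity is described by the mazer theory of Scully, Meyer and Walther~\cite{Mazer}. Arun and Agarwal~\cite{Arun} treated cascade atoms in that theory, and Bastin and Martin~\cite{Bastin} showed that a detuned emission acts on the atom as a potential step. Our contributions are a bound on which-way records and detectors that attain it.

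The aim of this paper is to show that the probability $Q_n$ of a record certifying at least $n$ alternating slit visits obeys the sharp bound
\begin{equation}
Q_n\le \eta(k_1)\,\eta(k_2)\cdots\eta(k_{n-1}),
\label{eq:main}
\end{equation}
where $k_j$ is the wave number of the atom after its $j$th visit. In Sec.~\ref{sec:model} we define the model and calculate $\eta$. In Sec.~\ref{sec:bound} we prove the bound for arbitrary detectors. In Sec.~\ref{sec:cavity} we attain it with atoms and cavities, reach $Q_n=1$ for every $n$, and describe the corresponding quantum eraser.

\section{Paths between the slits}\label{sec:model}

\subsection{Scattering model}

Consider a flat, hard-walled plate filling $0<z<L$. It has two parallel slits $A$ and $B$ of width $w$, centered at $x=\mp d/2$, with $d>w$. The slits are infinitely long, so the problem is two-dimensional. A monochromatic beam of atoms of mass $m$ arrives at the front face, one atom at a time. The detection screen collects whatever escapes from the rear face. Both half-planes are empty, so no external mirror or guide leads from one slit to the other.

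The \emph{internal state} describes the atomic levels and the detectors together. Its free Hamiltonian $H_0$ has a discrete spectrum, and the initial state $\ket{\chi_0}$ is an eigenstate. At total energy $E$, a component with internal energy $\varepsilon$ has, outside the plate, a wave number $k$ given by
\begin{equation}
\frac{\hbar^2k^2}{2m}=E-\varepsilon .
\end{equation}
We call the component \emph{open} if $k^2>0$ and \emph{closed} if $k^2<0$, and exclude the threshold $k=0$.

Inside the slits, a potential offset depending on $\varepsilon$ gives all components the same total wave number $K$, with $\pi<Kw<2\pi$. Only the lowest transverse mode then propagates, with longitudinal wave number $q=(K^2-\pi^2/w^2)^{1/2}$. Near each of the four slit mouths we write this mode as
\begin{equation}
a\,e^{iq\xi}+b\,e^{-iq\xi},
\end{equation}
where $\xi$ points out of the plate and vanishes at the mouth. The amplitudes $a$ and $b$ are vectors in the internal space. They are normalized so that $\|a\|^2-\|b\|^2$ is the outward flux in units of the incident flux.

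A detector in slit $X=A,B$ is any static device that scatters these waves,
\begin{equation}
\begin{pmatrix}a_X^{\rm front}\\ a_X^{\rm rear}\end{pmatrix}
=S_X\begin{pmatrix}b_X^{\rm front}\\ b_X^{\rm rear}\end{pmatrix},
\qquad \|S_X\|\le 1 .
\label{eq:S}
\end{equation}
The four blocks of $S_X$ are otherwise arbitrary operators on the internal space. The two detectors may differ, and may reflect or lose atoms.

As usual in waveguide scattering, we take the detectors to lie deep enough that the evanescent transverse modes excited at the mouths do not reach them. These modes are retained in the diffraction at the mouths. We make no paraxial approximation and do not truncate the sum over paths.

\subsection{Transfer efficiency}\label{sec:eta}

Consider one face and one eigenstate of $H_0$ orthogonal to $\ket{\chi_0}$, so that no wave is incident from outside. Put $u_X=a_X+b_X$ and $v_X=a_X-b_X$. The flux leaving slit $X$ is $F_X=\mathrm{Re}(u_X^*v_X)$. Linearity and mirror symmetry give
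\begin{equation}
\begin{pmatrix}v_A\\ v_B\end{pmatrix}
=\begin{pmatrix}y&y'\\ y'&y\end{pmatrix}
\begin{pmatrix}u_A\\ u_B\end{pmatrix},
\label{eq:Y}
\end{equation}
with admittances $y=y_R+iy_I$ and $y'=y'_R+iy'_I$. In Appendix~\ref{app:Y} we show that
\begin{equation}
\begin{aligned}
&y_R>|y'_R| &&\text{(open)},\\
&y_R=y'_R=0,\quad y'_I\ne0 &&\text{(closed)}.
\end{aligned}
\label{eq:props}
\end{equation}

For a reference admittance $y_0$ with $r=\mathrm{Re}\,y_0>0$, the power waves~\cite{Kurokawa}
\begin{equation}
\alpha_X=\frac{v_X+y_0^*u_X}{2\sqrt r},\qquad
\beta_X=\frac{v_X-y_0u_X}{2\sqrt r}
\label{eq:power}
\end{equation}
satisfy $F_X=|\alpha_X|^2-|\beta_X|^2$. For the even and odd combinations of the two slits, Eq.~(\ref{eq:Y}) becomes
\begin{equation}
\beta_\pm=\sigma_\pm\alpha_\pm,\qquad
\sigma_\pm=\frac{t_\pm-r}{t_\pm+r},
\end{equation}
where $t_\pm=y\pm y'-i\,\mathrm{Im}\,y_0$. We have $\sigma_-=-\sigma_+$ precisely when $t_+t_-=r^2$.

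To meet this condition, define $C=[y_R^2+(y'_I)^2]^{1/2}$ and $D=[y_R^2-(y'_R)^2]^{1/2}$, and choose
\begin{equation}
y_0=\begin{cases}
\dfrac{CD}{y_R}+i\Big(y_I-\dfrac{y'_Ry'_I}{y_R}\Big)&\text{(open)},\\[2ex]
|y'_I|+iy_I&\text{(closed)}.
\end{cases}
\label{eq:y0}
\end{equation}
In the open case $t_\pm=(y_R\pm y'_R)(1\pm iy'_I/y_R)$, so $t_+t_-=r^2$, and
\begin{equation}
|t_+\pm r|^2=\frac{2C(y_R+y'_R)}{y_R}\,(C\pm D).
\end{equation}
In the closed case $t_\pm=\pm iy'_I$, so again $t_+t_-=r^2$, and $|\sigma_+|=1$. Writing $\sigma=\sigma_+$, we find in both cases
\begin{gather}
\beta_A=\sigma\alpha_B,\qquad \beta_B=\sigma\alpha_A,\label{eq:hop}\\
\eta(k)\equiv|\sigma|^2=\frac{C-D}{C+D}.\label{eq:eta}
\end{gather}

It follows that $F_A+\eta F_B=(1-\eta^2)|\alpha_A|^2\ge0$, and likewise with $A$ and $B$ exchanged. Also $F_A+F_B\ge0$. Taking convex combinations gives
\begin{equation}
F_A+\bar\eta F_B\ge0,\qquad F_B+\bar\eta F_A\ge0
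\label{eq:cone}
\end{equation}
for every $\bar\eta$ with $\eta(k)\le\bar\eta\le1$. Thus one slit can collect at most a fraction $\eta$ of the net flux leaving the other.

For a closed component, $\eta=1$ at every width and spacing. For an open component and narrow slits, Appendix~\ref{app:Y} gives $y'/y_R\to2H_1^{(1)}(kd)/(kd)$, where $H_1^{(1)}=J_1+iY_1$ is the Hankel function. In this limit, with $s=kd$,
\begin{equation}
\eta=\frac{\sqrt{s^2+4Y_1(s)^2}-\sqrt{s^2-4J_1(s)^2}}
{\sqrt{s^2+4Y_1(s)^2}+\sqrt{s^2-4J_1(s)^2}} .
\label{eq:bessel}
\end{equation}
This behaves as $1-\pi s^3/4$ for $s\ll1$ and as $2/(\pi s^3)$ for $s\gg1$.

\section{Arbitrary which-way detectors}\label{sec:bound}

\subsection{Records of nonclassical paths}

A \emph{visit} to $X$ is any run of consecutive encounters with detector $X$. The \emph{order} of a path is its number of visits. Classical paths have order one, the paths $AB$ and $BA$ of Ref.~\cite{Almeida} have order two, and the loops $ABA$ and $BAB$ have order three.

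For a subspace $V$ of internal states, let $X[V]$ be the smallest closed subspace that contains $V$ and is invariant under the four blocks of $S_X$ and the spectral projectors of $H_0$. Motion outside the detectors acts on the internal state through functions of $H_0$. A visit to $X$ therefore takes $V$ into $X[V]$. Define
\begin{equation}
V_0=\mathrm{span}\,\ket{\chi_0},\qquad
V_j=\overline{A[V_{j-1}]+B[V_{j-1}]}.
\end{equation}
Every path of order at most $j$ leaves the internal state in $V_j$.

Let $N_j$ be the projector onto $V_j^\perp$; it commutes with $H_0$. A measurement outcome on the internal state \emph{certifies} order at least $n$ if it never occurs for states in $V_{n-1}$. Its probability is then at most
\begin{equation}
Q_n\equiv P(N_{n-1}),
\end{equation}
where $P(\Pi)$ is the probability that the atom escapes, on either side, with its internal state in the range of $\Pi$.

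For example, suppose the cavities start in Fock states, and each detector acts only on the atom and its own cavity. Any outcome in which both photon numbers have changed is orthogonal to $V_1$, so it is counted in $Q_2$. The nonclassical records of Ref.~\cite{Almeida} are of this kind.

\subsection{Upper bound on the detection probability}

Let $\Pi\le N_0$ be a projector commuting with $H_0$. Define
\begin{equation}
F_X(\Pi)=\sum_{\rm faces}\big(\|\Pi a_X\|^2-\|\Pi b_X\|^2\big).
\end{equation}
This is additive over orthogonal projectors. The incident beam has no component in the range of $\Pi$, so flux conservation outside the plate gives
\begin{equation}
P(\Pi)=F_A(\Pi)+F_B(\Pi).
\end{equation}

Fix $j\ge1$. Let $\eta_j$ be the supremum of $\eta(k)$ over the populated energy components in $V_j\cap V_{j-1}^\perp$, or zero if there are none. Put
\begin{equation}
G_A=F_A+\eta_jF_B,\qquad G_B=F_B+\eta_jF_A .
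\end{equation}
Summing Eq.~(\ref{eq:cone}) over both faces and over an energy eigenbasis of the range of $\Pi$, we obtain
\begin{equation}
G_A(\Pi),\ G_B(\Pi)\ge0\quad\text{if}\quad \Pi\le N_{j-1}-N_j .
\label{eq:pos}
\end{equation}

Now let $W$ project onto $A[V_{j-1}]^\perp$. It commutes with $H_0$ and satisfies $N_j\le W\le N_{j-1}$. Invariance of $A[V_{j-1}]$ means that $WS_A=WS_AW$. Since $\|S_A\|\le1$, this implies $F_A(W)\le0$. Hence
\begin{equation}
G_A(W)-\eta_jG_B(W)=(1-\eta_j^2)F_A(W)\le0 .
\label{eq:cut}
\end{equation}
Applying Eq.~(\ref{eq:pos}) to $W-N_j$ and to $N_{j-1}-W$, and using Eq.~(\ref{eq:cut}) in between, gives
\begin{equation}
G_A(N_j)\le G_A(W)\le\eta_jG_B(W)\le\eta_jG_B(N_{j-1}).
\end{equation}
The same argument for detector $B$ gives $G_B(N_j)\le\eta_jG_A(N_{j-1})$. We add the two inequalities and use $G_A+G_B=(1+\eta_j)P$. The result is that, \emph{for any pair of detectors of the form (\ref{eq:S}),}
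\begin{equation}
Q_{j+1}\le\eta_j\,Q_j\qquad(j\ge1).
\label{eq:step}
\end{equation}

Since $Q_1\le1$, iteration gives $Q_n\le\eta_1\cdots\eta_{n-1}$. This is Eq.~(\ref{eq:main}) when each stage has a single wave number $k_j$. The proof uses the geometry only through Eq.~(\ref{eq:cone}). It therefore also covers multimode slits and other plates, with $\eta$ defined as the smallest constant for which that equation holds.

For resonant cavities the kinetic energy never changes, and $Q_n\le\eta(k)^{n-1}$. Table~\ref{tab:eta} lists some values. With narrow slits and $kd\gg1$, no resonant detector can raise $Q_2$ above approximately $2/[\pi(kd)^3]$. For general detectors, however, the incident wave number does not appear in Eq.~(\ref{eq:main}). We exploit this freedom in the next section.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccccc}
$kd$ between visits & 4 & 2 & 1 & 0.5 & closed\\ \hline
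Two visits, $\eta$ & 0.010 & 0.10 & 0.59 & 0.92 & 1\\
Full loop, $\eta^2$ & 0.00010 & 0.011 & 0.35 & 0.85 & 1
\end{tabular}
\end{ruledtabular}
\caption{Largest probability of recording a nonclassical path. The first four columns follow from the narrow-slit formula, Eq.~(\ref{eq:bessel}). The last holds for any slit width.}
\label{tab:eta}
\end{table}

\section{Optimal cavity which-way detectors}\label{sec:cavity}

Fix $n\ge2$. We use an atom with a cascade of levels $\ket0,\dots,\ket n$ and energies $E_0,\dots,E_n$, prepared in $\ket0$. Each slit contains a cavity with $n$ initially empty modes $c_{Xj}$, of frequencies $\omega_1,\dots,\omega_n$. The two slits are identical. The atom-field coupling has the Jaynes--Cummings form
\begin{equation}
H_{\rm int}=\hbar\sum_{X,j}\Omega_{Xj}(\mathbf r)
\big(c_{Xj}^\dagger\ket{j}\bra{j-1}+\mathrm{h.c.}\big).
\end{equation}
Here $\Omega_{Xj}$ equals a constant $\Omega$ in a segment of slit $X$, called zone $j$, and vanishes elsewhere. The zones do not overlap.

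The accessible internal states are labeled by words $h=X_1\cdots X_j$ in the letters $A$ and $B$. In the state $\ket h$, the atom is in level $j$ and its $i$th photon is in cavity $X_i$. Outside the plate this state has wave number $k_j$, where
\begin{equation}
\frac{\hbar^2k_j^2}{2m}=E-E_j-\hbar(\omega_1+\dots+\omega_j).
\label{eq:kj}
\end{equation}
The cavity frequencies thus set $k_1^2,\dots,k_n^2$ independently. We require only that levels $0$ and $n$ be open. Inside the slits the potential offsets make every transition resonant. All emissions are into empty modes, so a single pulse condition serves for all of them.

\subsection{Exact atom-cavity pulses}

Zone $j$ of slit $X$ couples each word $h$ of length $j-1$ to the word $hX$. As in the mazer~\cite{Mazer}, the dressed states $(\ket h\pm\ket{hX})/\sqrt2$ feel potentials $\pm\hbar\Omega$. Their wave numbers are $q_\pm=(q^2\mp2m\Omega/\hbar)^{1/2}$. For a positive integer $p$, choose the zone length and the coupling as
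\begin{equation}
\ell=\frac{\pi}{q}\sqrt{p^2+p+\tfrac12},\qquad
\Omega=\frac{\pi^2\hbar\,(2p+1)}{4m\ell^2}.
\end{equation}
We take $p$ large enough that the higher transverse modes stay evanescent in the zone.

Then $q_+\ell=p\pi$ and $q_-\ell=(p+1)\pi$. Both dressed waves cross without reflection, and they acquire opposite signs. The zone therefore exchanges $\ket h$ and $\ket{hX}$ exactly, in transmission.

We also need a \emph{half zone}, of length $\ell/2$ and ending at a hard wall. At its entrance one dressed standing wave has a node and the other an antinode. Their reflection amplitudes are $-1$ and $+1$, so the half zone makes the same exchange in reflection.

Call the odd levels and level $n$ \emph{rear levels}, and the remaining ones \emph{front levels}. From front to rear, each slit contains:
\begin{enumerate}
\item one thin barrier for each front level, felt only by that level;
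\item a wall that is impenetrable to the rear levels and is not felt by the front levels;
\item the even zones;
\item the odd zones;
\item one thin barrier for each rear level, felt only by that level.
\end{enumerate}
If $n$ is even, zone $n$ is a half zone placed against the wall. The region between the two sets of barriers then obeys two rules.

(i) \emph{Let $h$ have length $j-1<n$ and not end in $X$. An atom in state $\ket h$ that enters slit $X$ from the side assigned to level $j-1$ is fully converted to $\ket{hX}$. It leaves toward the side assigned to level $j$.}

To see this, note that level $j-1$ is coupled only in zones $j-1$ and $j$. Zone $j-1$, if present, does nothing because mode $c_{X,j-1}$ is empty. Zone $j$ performs the conversion. Afterwards only zone $j+1$ could act. But the atom travels rearward for odd $j$ and frontward for even $j<n$, so it has already passed that zone. For $j=n$ there is no further zone, and if $n$ is even the half zone returns the atom to the rear. In all other cases the atom meets the wall only while in a front level.

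(ii) \emph{A word of length $n$ not ending in $X$, entering slit $X$ from the rear, is reflected unchanged.}

Here mode $c_{Xn}$ is empty, so the atom interacts only with the wall.

\subsection{Matching the slits}

In Appendix~\ref{app:barrier} we show that one thin barrier realizes Eq.~(\ref{eq:power}) for any $y_0$ with positive real part. Up to fixed phases, $\alpha_X$ and $\beta_X$ become the outgoing and incoming waves on its inner side. We choose the barriers as follows.

For level $0$, take $y_0=y+y'$ at wave number $k_0$. A symmetric wave sent outward through both barriers then has $\beta_A=\beta_B=0$, and is radiated completely. Its complex conjugate is a converging beam that enters the slits completely, with flux $1/2$ in each. We use this as the incident beam.

For each level $0<j<n$, take $y_0$ from Eq.~(\ref{eq:y0}) at wave number $k_j$. By Eq.~(\ref{eq:hop}), a wave leaving one slit is not reflected back into it. A fraction $\eta(k_j)$ enters the other slit, and the remainder escapes.

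For level $n$, take $y_0=y$ at wave number $k_n$. Let the atom leave slit $X$, and let $X'$ be the other slit. By rule (ii), the wall in $X'$ imposes $\alpha_{X'}=e^{i\phi}\beta_{X'}$. The phase $\phi$ covers a full period when the distance from the wall to the rear face changes by $\pi/q$, with the rear barriers held fixed relative to that face. We choose this distance so that $\phi=0$. Equation~(\ref{eq:power}) then gives $u_{X'}=0$. Hence $v_X=yu_X$ and $\beta_X=0$, so all the flux in level $n$ reaches the screen.

\subsection{Detection probability}

These choices give a stationary solution explicitly. The flux $1/2$ entering slit $A$ emerges at the rear in state $\ket A$. A fraction $\eta(k_1)$ of it enters slit $B$ and becomes $\ket{AB}$ by rule (i). The process continues through the alternating words $h_j=ABA\cdots$ of length $j$, until level $n$ is radiated. The flux entering $B$ produces the mirror words $\bar h_j=BAB\cdots$.

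No step generates a wave running backward along either sequence, so all the scattering relations hold simultaneously. Any other solution with the same incident beam differs by a solution with no incident flux. That difference radiates nothing, so the outgoing state is unique. Its part in level $n$ is
\begin{equation}
\ket{\Psi_n}=\psi(x,z)\ket{h_n}+\psi(-x,z)\ket{\bar h_n},
\label{eq:final}
\end{equation}
where each term carries the flux $\frac12\prod_{j<n}\eta(k_j)$.

A visit to $X$ can only add or remove letters $X$ at the end of a word. An alternating word of length $j$ is therefore orthogonal to $V_{j-1}$. It lies in $V_j$, since $j$ visits produce it. Thus $\eta_j=\eta(k_j)$, and \emph{the atom reaches the screen with a record certifying $n$ visits with probability}
\begin{equation}
Q_n=\eta(k_1)\,\eta(k_2)\cdots\eta(k_{n-1}).
\label{eq:attained}
\end{equation}
The bound (\ref{eq:main}) is attained for every $n$ and every choice of intermediate energies. With a different incident beam some atoms are reflected unmarked, but $Q_n/Q_1$ keeps the value (\ref{eq:attained}).

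Now use Eq.~(\ref{eq:kj}) to close levels $1,\dots,n-1$, with $k_n=k_0$. Every factor in Eq.~(\ref{eq:attained}) equals one, and
\begin{equation}
Q_n=1
\label{eq:unit}
\end{equation}
for any incident wavelength, slit width and spacing. The first emission leaves the atom with too little energy to escape. It tunnels resonantly from mouth to mouth, and the last emission restores its kinetic energy. For $n=2$, every atom leaves one photon in each cavity. For $n=3$, every atom crosses the plate three times, along $ABA$ or $BAB$.

If either slit is blocked, this setup transmits nothing. The atom can then reach the rear face only in the closed level $1$. After reflection there, zone $1$ returns it to level $0$, heading toward the front.

Tunneling is not needed to approach Eq.~(\ref{eq:unit}). With narrow slits the intermediate levels may be kept open but slow, $k_jd\ll1$. Each passage between the slits then loses only about $\pi(k_jd)^3/4$ of the flux, however large $k_0d$ is.

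\subsection{Erasing the order of the visits}

The two terms of Eq.~(\ref{eq:final}) do not interfere, because the cavities record which slit came first. We adapt the eraser of Ref.~\cite{Almeida}. For each $j$, modes $c_{Aj}$ and $c_{Bj}$ are mixed on a balanced beam splitter, and the photon is detected at port $s_j=\pm1$. This may be done after the atom has been detected.

A photon from $A$ contributes an amplitude $1/\sqrt2$, and one from $B$ contributes $s_j/\sqrt2$. The words $h_n$ and $\bar h_n$ differ in every letter, so their relative sign is $s_1\cdots s_n$. Summing over the $2^{n-1}$ outcomes with a given sign yields
\begin{equation}
P_\pm(x,z)=\tfrac12\,|\psi(x,z)\pm\psi(-x,z)|^2 .
\end{equation}
The pattern $P_-$ vanishes on the axis for any slit width.

For narrow slits, the condition $u_{X'}=0$ makes $\psi$ the dipole wave of the last slit visited. The distributions in the angle $\theta$ from the axis are then
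\begin{equation}
P_\pm(\theta)=\frac{Q_n}{\pi}\cos^2\!\theta\,
\big[1\pm\cos(k_nd\sin\theta)\big].
\end{equation}
These fringes and antifringes have unit visibility. When $Q_n=1$, they contain the entire incident beam.

\section{Conclusions}

We have found the largest probability with which static which-way detectors in single-mode slits can record a nonclassical path of any order. It is a product of transfer efficiencies, one for each passage between the slits, and a cascade atom with two identical cavities attains it. With detuned cavities the optimum is one, both for two-visit paths and for loops. The earlier predictions for these events were 1\% and 0.01\%~\cite{Almeida}.

The gain comes from a different apparatus, in which the detectors change the weights of the paths as well as marking them. We have assumed a monochromatic beam, lossless cavities and level-selective potentials. When $y'$ is small, the barriers needed for Eq.~(\ref{eq:unit}) are highly reflecting, so a narrow resonance should be expected. For the mass and spacing used in Ref.~\cite{Almeida}, the energy $\hbar^2/2md^2$ corresponds to only $2.3$~Hz. Our result thus settles what is possible in principle, and does not establish experimental feasibility.

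A natural next step is to find the optimum for a beam of prescribed bandwidth. It also remains to be seen whether such strongly enhanced paths can be used in the Born-rule test of Refs.~\cite{Quach,Almeida}.

\appendix

\section{Admittance of a pair of slits}\label{app:Y}

Let $f(x)$ be the wave function on one face. It vanishes outside the mouths. Let $\hat f(\nu)$ be its Fourier transform, and $f_{Xl}$ its coefficients in the orthonormal sine modes $\varphi_{Xl}$ of slit $X$. Up to a common normalization, $f_{X1}=u_X$.

Outside the plate, the outgoing or decaying solution has $\partial_\xi\psi=-\Lambda f$ on the face. Here $\Lambda$ multiplies $\hat f$ by $-i\sqrt{k^2-\nu^2}$, the root being positive or positive imaginary. Inside, the modes $l\ge2$ decay at the rates $\gamma_l=(l^2\pi^2/w^2-K^2)^{1/2}$. Define the symmetric bilinear form
\begin{equation}
\mathcal E(g,f)=\int g\,\Lambda f\,dx+\sum_X\sum_{l\ge2}\gamma_l\,g_{Xl}f_{Xl}.
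\end{equation}
Continuity of $\partial_\xi\psi$ across the mouths reads
\begin{equation}
\mathcal E(g,f)=-iq\sum_Xg_{X1}v_X
\label{eq:weak}
\end{equation}
for all $g$ supported on them. If $f_X$ is the solution with $u_X=1$ and $u_{X'}=0$, then
\begin{equation}
y=\frac iq\,\mathcal E(f_A,f_A),\qquad y'=\frac iq\,\mathcal E(f_A,f_B).
\label{eq:yE}
\end{equation}

\subsection{Open components}

Taking $g=f^*$ in Eq.~(\ref{eq:weak}) gives
\begin{equation}
F_A+F_B=\frac1{2\pi q}\int_{-k}^{k}\sqrt{k^2-\nu^2}\,|\hat f(\nu)|^2\,d\nu .
\end{equation}
Since $f$ has compact support, $\hat f$ is entire. The integral is therefore positive unless $f=0$. In particular, $u=0$ forces $f=0$ and $v=0$, so the admittance matrix is well defined. Choosing $u_B=\pm u_A$ gives $y_R\pm y'_R>0$.

\subsection{Closed components}

For $k^2=-\kappa^2$, the form $\mathcal E$ is real and positive definite, so $y$ and $y'$ are imaginary. By the Dirichlet principle, $y\pm y'=ie_\pm/q$, where $e_\pm$ is the minimum of
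\begin{equation}
\int_{x>0,\,\xi>0}\big(|\nabla\psi|^2+\kappa^2\psi^2\big)\,dx\,d\xi
+\sum_{l\ge2}\gamma_lf_{Bl}^2 .
\end{equation}
The minimum is over real $\psi$ that vanish on the plate and have $f_{B1}=1$. For $e_-$ we also require $\psi=0$ on the axis $x=0$.

Suppose that $e_+=e_-$. By strict convexity the two minimizers coincide. The common minimizer vanishes on the axis, and also satisfies the natural condition $\partial_x\psi=0$ there. A solution of $\nabla^2\psi=\kappa^2\psi$ with zero Cauchy data on a line segment vanishes identically. This contradicts $f_{B1}=1$. Hence $y'\ne0$, which completes the proof of Eq.~(\ref{eq:props}).

\subsection{Narrow slits}

Let $w\to0$ with $k>0$, $d$ and $Kw$ fixed. Let $\mathcal E_0$ be obtained from $\mathcal E$ by replacing the multiplier of $\Lambda$ with $|\nu|$ and dropping the terms that connect different mouths. This form is real, and depends on $w$ only through a change of scale.

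A function on one mouth obeys $|\hat f|^2\le w\|f\|^2$. The band $|\nu|<1/w$ thus carries at most a fraction $1/\pi$ of its squared norm, and
\begin{equation}
\mathcal E_0(f^*,f)\ge(1-1/\pi)\,\|f\|^2/w .
\end{equation}
Within one mouth, the multiplier of $\mathcal E-\mathcal E_0$ is bounded by $k^2/\max(k,|\nu|)$. Between the mouths, $i\Lambda$ has the smooth Rayleigh--Sommerfeld kernel $kH_1^{(1)}(k|x|)/(2|x|)$. Splitting the $\nu$ integral at $1/w$, we conclude that $\mathcal E-\mathcal E_0$ is $O(w^2\ln w)$ relative to $\mathcal E_0$.

We may therefore evaluate Eq.~(\ref{eq:yE}) to first order, with an error $O(w^4\ln^2w)$. Let $f^0$ be the real minimizer of $\mathcal E_0$ on one mouth with $f^0_1=1$, and let $M=\int f^0dx$. Then
\begin{equation}
y_R\simeq\frac{M^2k^2}{4q},\qquad
y'\simeq\frac{M^2k}{2qd}\,H_1^{(1)}(kd).
\label{eq:narrow}
\end{equation}
By scaling, $M^2/q\propto w^2$. These terms dominate the error provided that $M\ne0$.

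To check this, use $\varphi_1$ as a trial function:
\begin{equation}
\sum_{l\ge2}\gamma_l(f^0_l)^2\le\mathcal E_0(\varphi_1,\varphi_1)
\le\|\varphi_1\|\,\|\partial_x\varphi_1\|=\frac\pi w .
\end{equation}
Since $\gamma_l>2\pi/w$ for $l\ge3$, we have $\sum_{l\ge3}(f^0_l)^2<1/2$. Moreover,
\begin{equation}
M=\Big(1+\sum_{l=3,5,\dots}\frac{f^0_l}{l}\Big)\int\varphi_1\,dx .
\end{equation}
By the Cauchy--Schwarz inequality, the square of the sum is less than $(\pi^2/8-1)/2<1$. Thus $M\ne0$. Substituting Eq.~(\ref{eq:narrow}) into Eq.~(\ref{eq:eta}) gives Eq.~(\ref{eq:bessel}).

\section{Matching barrier}\label{app:barrier}

Put $\rho=(1-y_0)/(1+y_0)$, so that $|\rho|<1$. Up to constant phases, Eq.~(\ref{eq:power}) reads
\begin{equation}
\alpha=\frac{a-\rho^*b}{\sqrt{1-|\rho|^2}},\qquad
\beta=\frac{b-\rho a}{\sqrt{1-|\rho|^2}} .
\label{eq:mobius}
\end{equation}
Insert the potential $(\hbar^2q\mu/m)\,\delta(\xi-\xi_0)$, with $\xi_0<0$ and $\mu\ge0$. The wave function is continuous at $\xi_0$, and its derivative jumps by $2q\mu\psi(\xi_0)$. The amplitudes on the inner side are therefore
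\begin{equation}
\begin{aligned}
a'&=(1+i\mu)\,a+i\mu e^{-2iq\xi_0}\,b,\\
b'&=(1-i\mu)\,b-i\mu e^{2iq\xi_0}\,a .
\end{aligned}
\end{equation}
These agree with Eq.~(\ref{eq:mobius}), up to constant phases, when
\begin{equation}
\rho=\frac{i\mu\,e^{2iq\xi_0}}{1-i\mu}.
\end{equation}
The modulus fixes $\mu=|\rho|/\sqrt{1-|\rho|^2}$. The phase fixes $\xi_0$ modulo $\pi/q$, so the barrier can be placed as deep in the slit as required.

\end{document}
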